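\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\ot}{\Omega_T}
\newcommand{\io}{\int_\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ts}{\tilde\sigma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Absence of thermal runaway in the thermistor problem]{Absence of thermal runaway in the thermistor problem with degenerate or unbounded conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the temperature in the time-dependent thermistor problem stays bounded for all time, however large the applied voltage. For a monotone electrical conductivity $\sigma$ and a power-like thermal conductivity $\kappa$, we prove that in the plane this happens exactly when $\int^\infty\kappa/\sigma=\infty$. In every dimension it happens when $\sigma$ grows more slowly than the primitive of $\kappa$, with no restriction on how fast $\sigma$ may decay. We also prove that if $\sigma$ is $C^1$ and vanishes beyond a critical temperature, then that temperature is never reached. The proofs combine a Kato-type inequality for the Joule heat with a Campanato-type estimate at the point where a given temperature is first attained.
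\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\rn$, $N\geq2$, be a bounded Lipschitz domain, and write $\ot=\Omega\times(0,T)$ for $T>0$. We are concerned with the system
\begin{align}
\dv(\sigma(u)\nabla\vp)&=0&&\text{in }\ot,\label{e1}\\
\pt u-\dv(\kappa(u)\nabla u)&=\sigma(u)|\nabla\vp|^2&&\text{in }\ot,\label{e2}\\
\vp&=\vp_b&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
u&=u_b&&\text{on }\partial_p\ot,\label{e4}
\end{align}
where $\partial_p\ot$ is the parabolic boundary. Our standing assumptions, in which $\Lambda\geq1$ is a constant, are these:
\begin{enumerate}
\item[(H1)] $u_b$ and $\vp_b$ are Lipschitz on $\overline\Omega\times[0,\infty)$, and for some $M,V\in(0,\infty)$,
\[0\leq u_b\leq M,\qquad \sup|\vp_b|+\diam\Omega\,\sup|\nabla\vp_b|\leq V;\]
\item[(H2)] $\kappa$ is continuous and positive on $[0,\infty)$, and $\Theta(s)=\int_0^s\kappa$ satisfies
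\[\Lambda^{-1}\Theta(s)\leq s\kappa(s)\leq\Lambda\Theta(s);\]
\item[(H3)] $\sigma$ is continuous and non-negative on $[0,\infty)$ and positive on $[0,M]$, and $\ts$ is a continuous function with $\Lambda^{-1}\ts\leq\sigma\leq\Lambda\ts$.
\end{enumerate}
Condition (H2) holds whenever $\kappa$ is comparable to $(1+s)^q$ with $q>-1$. Monotonicity or smoothness will be asked only of $\ts$, and one may take $\ts=\sigma$.

This is the thermistor problem. It describes a conductor heated by an electric current: $u$ is the temperature, $\vp$ the electric potential, and $\kappa$, $\sigma$ are the thermal and electrical conductivities. In a metal $\sigma$ tends to zero at high temperature, and in a plasma it tends to infinity. In a switching device it is practically zero above a critical temperature. The basic question is whether the heating can drive $u$ to infinity, or to the critical value.

By a \emph{solution on} $[0,T]$ we mean a pair $(u,\vp)$ such that:
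\begin{enumerate}
\item[(D1)] $u\in C(\overline{\ot})\cap L^2(0,T;W^{1,2}(\Omega))$, $u\geq0$, and \eqref{e4} holds;
\item[(D2)] $\vp-\vp_b\in L^\infty(0,T;W^{1,2}_0(\Omega))$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in $\mathcal D'(\ot)$.
\end{enumerate}
A solution is \emph{global} if it is a solution on every $[0,T]$. The non-degenerate problem is well understood through the work of Antontsev and Chipot \cite{AC}, Yuan and Liu \cite{YL}, and others. We need that theory in the following form.

\begin{prop}\label{prop}
Assume \textup{(H1)}, and let $\kappa$, $\sigma$ be continuous and bounded between positive constants. Then there is a global solution with $u$ H\"older continuous on each $\overline{\ot}$. If $\Omega$, $u_b$, $\vp_b$ are radially symmetric, there is such a solution which is radially symmetric.
\end{prop}

For steady states the general case is also classical. The function
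\[\frac{\vp^2}{2}+\int_0^u\frac{\kappa(s)}{\sigma(s)}ds\]
then solves the same elliptic equation as $\vp$, an observation of Diesselhorst \cite{D}. By the maximum principle the temperature is bounded at every voltage provided that
\begin{equation}\label{kd}
\int_0^\infty\frac{\kappa(s)}{\sigma(s)}ds=\infty;
\end{equation}
see Cimatti \cite{C}. For the evolution problem this argument breaks down, because it produces the uncontrolled term $\vp\,\pt\vp$. Our purpose is to find a substitute.

Call a number $K>M$ a \emph{barrier} if $\sigma>0$ on $[0,K]$ and every solution, on any interval $[0,T]$, satisfies $u<K$ on $\overline{\ot}$.

\begin{thm}\label{mth}
Let \textup{(H1)--(H3)} hold. There is a barrier in each of the following cases.
\begin{enumerate}
\item[(A)] $\sigma>0$ and, for a certain $\ve_*=\ve_*(N,\Lambda,\Omega)>0$,
\begin{equation}\label{slow}
\liminf_{K\to\infty}\ \sup_{0\leq s<K}\frac{|\ts(K)-\ts(s)|}{\Theta(K)-\Theta(s)}<\frac{\ve_*}{V^2}.
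\end{equation}
This holds for every $V$ if $\ts$ is monotone and $\liminf_{s\to\infty}\sigma(s)/\Theta(s)=0$, and in particular if $\ts$ is nonincreasing.
\item[(B)] $\inf\kappa>0$, and $\ts$ is bounded and has a uniformly continuous derivative on $[0,\infty)$.
\item[(C)] $N=2$, $\sigma>0$, $\ts$ is monotone, and \eqref{kd} holds.
\end{enumerate}
In each case there is a global solution whose temperature is H\"older continuous on every $\overline{\ot}$ and satisfies $\sup u<\infty$ and $\inf\sigma(u)>0$ over $\Omega\times(0,\infty)$.
\end{thm}

In (B) the conductivity may have zeros, and the temperature then stays at a positive distance below the first one. Condition \eqref{kd} in (C) cannot be weakened.

\begin{thm}\label{conv}
Let $N\geq2$, let \textup{(H2)}, \textup{(H3)} hold with $\sigma>0$ and $\ts$ monotone, and suppose that $F=\int_0^\infty\kappa/\ts\,ds<\infty$. Let $\Omega=\{1<|x|<2\}$ and $u_b=0$, and let $\vp_b$ equal $0$ on the inner sphere and a constant $U$ on the outer one. If $U^2>8\Lambda^3F$, there is no barrier.
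\end{thm}

Thus, in the plane, for eventually monotone positive $\sigma$ and for $\kappa$ as in (H2), \emph{the temperature is bounded uniformly in time for all domains and data if and only if \eqref{kd} holds}. In any dimension, if $\kappa\approx(1+s)^q$ with $q>-1$ and $\sigma\approx(1+s)^p$, a barrier always exists when $p<q+1$ and may fail to exist when $p>q+1$. The first range contains the Wiedemann--Franz law $q=p+1$ for all $p>-2$. It therefore covers both metals ($p=-1$) and the Spitzer law for plasmas ($p=3/2$).

Let us compare this with earlier work on the evolution problem. Xu \cite{X2} obtained bounded temperatures for degenerate $\sigma$ at small voltage. Li and Yang \cite{LY} proved global well-posedness for large data when $N\leq3$, $\kappa$ lies between positive constants, and $1/\sigma$ is comparable to a positive power of $1+s$. Xu \cite{X3} treated $\kappa=1$ and bounded $\sigma$, under exponential bounds on $1/\sigma$ and $\sigma'$. Theorem \ref{mth} needs no lower bound for $\sigma$. It admits unbounded $\sigma$ and degenerate or unbounded $\kappa$, and its bound is independent of $T$. For $\sigma$ vanishing above a critical temperature, \cite{X1} constructs generalized ``capacity'' solutions, while the results known to us that keep $u$ away from the critical value concern steady states; see \cite{HK} and its references. The role of \eqref{kd} in the one-dimensional problem, which reduces to a scalar nonlocal equation, was found by Lacey \cite{L}. Theorem \ref{conv} is a simple counterpart of his runaway results and is included to complete the criterion. Blow-up for thermally insulated conductors appears in \cite{AC}.

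Two cases are not decided here. When $N\geq3$ we do not treat large voltages if $\sigma$ satisfies \eqref{kd} and grows at least as fast as $\Theta$; among powers this is the single exponent $p=q+1$. Nor do we treat rapid oscillations of $\sigma$ with unbounded ratio, some of which are admitted in \cite{X3}.

The difficulty is that the stationary bound is not inherited by the evolution equations. For $\kappa(s)=\sigma(s)=e^{-s}$ and $\tau=1-t$, the functions
\[u=-\ln\Big(\tau+\frac{x_1^2}{2\tau}\Big),\qquad\vp=2\arctan\frac{x_1}{\sqrt2\,\tau}\]
satisfy \eqref{e1}--\eqref{e2}. Here \eqref{kd} holds, $|\vp|<\pi$, and $u\leq0$ on the parabolic boundary of $\{|x_1|<1\}\times(0,1)$. Nevertheless $u\to\infty$ on $\{x_1=0\}$ as $t\to1$. This example lies outside our hypotheses, but it shows that no formal maximum principle is available.

Our use of a Kato modulus follows Xu's study \cite{X4} of a planar model of biological transport networks. There the boundedness of the parabolic unknown is derived from two ingredients: a Stummel--Kato inequality for the energy density of the elliptic equation, and a lemma of Campanato--Morrey type that makes the contributions of all scales summable. Our proof has two loosely analogous ingredients. The first is a consequence of the Caccioppoli inequality.

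\begin{lem}\label{kato}
Let $g$ be measurable and bounded between positive constants. Let $\dv(g\nabla\vp)=0$ in $\Omega$ with $\vp-\vp_b(\cdot,t)\in W^{1,2}_0(\Omega)$, and put $f=g|\nabla\vp|^2$. Then
\begin{align}
\io f\chi^2dx&\leq4V^2\io g|\nabla\chi|^2dx&&\text{for }\chi\in W_0^{1,2}(\Omega)\cap L^\infty(\Omega),\label{k1}\\
\rho^{2-N}\int_{B_\rho(x_0)\cap\Omega}f\,dx&\leq C(N)V^2\sup_{B_{2\rho}(x_0)\cap\Omega}g&&\text{for }x_0\in\Omega,\ \rho>0.\label{k2}
\end{align}
\end{lem}

In \cite{X4} the Kato modulus is small because the elliptic unknown has an a priori logarithmic modulus of continuity. We have no such information. Instead we estimate the parabolic Kato modulus of the Joule heat at just one point, the point where $u$ first reaches a well chosen level $K$, and we estimate it in terms of the oscillation of $u$ about that point. This is the job of the second ingredient. It replaces the usual iteration \cite[p.~86]{G} by the choice of an extremal radius, a device familiar from scaling proofs of Schauder estimates \cite{S}.

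\begin{lem}\label{kl}
Let $R_0,\gamma,\alpha,C_0>0$, and let $\omega$ be positive, bounded, continuous and nondecreasing on $[R_0,\infty)$. There is $r\geq R_0$ such that
\begin{equation}\label{ext}
\omega(\rho)\leq(\rho/r)^\gamma\omega(r)\quad\text{for all }\rho\geq R_0.
\end{equation}
Suppose further that $\psi(k)=b_1k^{1/2}+b_2k+b_3k^2$ with $b_i\geq0$, and that $P\geq0$ is measurable with
\begin{align}
P(\rho)&\leq C_0(\rho/R_0)^\alpha P(R_0/2)&&\text{for }0<\rho\leq R_0/2,\label{p1}\\
P(\rho)&\leq\psi(\omega(2\rho))&&\text{for }\rho\geq R_0/2.\label{p2}
\end{align}
Then
\[\int_0^\infty P(\rho)e^{-\rho/r}\frac{d\rho}{\rho}\leq C(\gamma,\alpha,C_0)\,\psi(\omega(r)).\]
\end{lem}

We shall see that at the radius $r$ the Kato modulus must be at least a fixed fraction of $\omega(r)$, for otherwise the colder surroundings would have kept $u$ below $K$. Hence $\omega(r)\leq C\psi(\omega(r))$. Cases (A) and (C) follow by selecting $K$ so that this is impossible. Case (B) requires an additional iteration over the levels of $u$. All proofs are given in the next section.

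\section{Proof of main results}
We first prove the two lemmas and, for completeness, Proposition \ref{prop}. The proof of Theorem \ref{mth} takes up most of the section, and that of Theorem \ref{conv} comes last.

\begin{proof}[Proof of Lemma \ref{kl}]
The continuous function $\omega(\rho)\rho^{-\gamma}$ tends to zero at infinity. Any point $r$ where it attains its maximum satisfies \eqref{ext}. Since $\psi(\tau k)\leq(\tau^{1/2}+\tau^2)\psi(k)$, we get from \eqref{ext} and \eqref{p2} that
\[\int_{R_0/2}^\infty P(\rho)e^{-\rho/r}\frac{d\rho}\rho\leq\psi(\omega(r))\int_0^\infty\big((2s)^{\gamma/2}+(2s)^{2\gamma}\big)e^{-s}\frac{ds}s.\]
By \eqref{p1} the remaining integral is at most $C_0\alpha^{-1}P(R_0/2)$, and $P(R_0/2)\leq\psi(\omega(R_0))\leq\psi(\omega(r))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kato}]
The maximum principle gives $|\vp|\leq V$. The test function $\vp\chi^2$ yields
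\[\io f\chi^2dx=-2\io g\vp\chi\nabla\vp\cdot\nabla\chi\,dx\leq2V\Big(\io f\chi^2dx\Big)^{1/2}\Big(\io g|\nabla\chi|^2dx\Big)^{1/2},\]
which is \eqref{k1}. Let $\zeta$ be a standard cutoff function between $B_\rho(x_0)$ and $B_{2\rho}(x_0)$. The test function $(\vp-\vp_b)\zeta^2$ gives in the same way
\[\io f\zeta^2dx\leq\io g\,(\zeta|\nabla\vp_b|+4V|\nabla\zeta|)^2dx.\]
If $\rho\leq\diam\Omega$, then $|\nabla\vp_b|\leq V/\rho$ and \eqref{k2} follows. For $\rho\geq\diam\Omega$ the left side of \eqref{k2} is nonincreasing in $\rho$.
\end{proof}

As long as $\sigma(u)$ stays between positive constants, $\vp$ is bounded and $\sigma(u)|\nabla\vp|^2=\dv(\sigma(u)\vp\nabla\vp)$. Hence $\pt u\in L^2(0,T;W^{-1,2}(\Omega))$, and bounded functions in $L^2(0,T;W^{1,2}_0(\Omega))$ are admissible test functions in \eqref{e2}. The chain rule in $t$, which we use freely, is justified by Steklov averaging.

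\begin{proof}[Proof of Proposition \ref{prop}]
Given a non-negative $z\in C(\overline\Omega\times[0,\infty))$, solve \eqref{e1}--\eqref{e4} with the coefficients frozen at $\sigma(z)$ and $\kappa(z)$. De Giorgi's estimate up to the boundary \cite[Ch.~8]{GT} and the Caccioppoli inequality give $\int_{B_\rho\cap\Omega}|\nabla\vp|^2dx\leq C\rho^{N-2+\alpha}$, with $C$ and $\alpha>0$ independent of $z$ and $t$. So the integral of the source over a parabolic cylinder of radius $\rho$ is at most $C\rho^{N+\alpha}$. For such a source and H\"older continuous data, the solution of a linear uniformly parabolic equation in divergence form obeys a H\"older estimate on $\overline{\ot}$; this is the linear estimate of \cite{LY}. Also $u\geq0$.

Thus $z\mapsto u$ has precompact range in the topology of locally uniform convergence. It is continuous, because $z_n\to z$ implies $\nabla\vp_n\to\nabla\vp$ in $L^2(\ot)$ and hence convergence of the sources in $L^2(0,T;W^{-1,2}(\Omega))$. The Schauder--Tychonoff theorem provides a fixed point. In the radial case we apply it in the class of radial functions.
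\end{proof}

We now describe the setting of Lemmas \ref{spread}--\ref{window}. Let $K$ and $\mu\in(0,\frac14]$ satisfy
\begin{equation}\label{mu}
M\leq(1-2\mu)K,\qquad\sigma>0\text{ on }[0,K],
\end{equation}
and \emph{suppose that $K$ is not a barrier}. Then some solution reaches the value $K$ at a first time $t_0>0$, at a point $x_0\in\Omega$. Multiply the time variable by $\Theta(K)/K$, keeping the same notation, and set
\[v=1-\frac uK,\qquad a(v)=\frac{K\kappa(K(1-v))}{\Theta(K)},\qquad g(v)=\frac{\sigma(K(1-v))}{\Theta(K)}.\]
In $\Omega_{t_0}$ we have $0\leq v\leq1$ and
\begin{equation}\label{veq}
\pt v-\dv(a(v)\nabla v)=-f,\qquad f=g(v)|\nabla\vp|^2,\qquad\dv(g(v)\nabla\vp)=0.
\end{equation}
Moreover $v(x_0,t_0)=0$, and $v\geq2\mu$ on $\partial_p\Omega_{t_0}$. Integration of (H2) gives
\begin{equation}\label{dbl}
(s/s')^{1/\Lambda}\leq\Theta(s)/\Theta(s')\leq(s/s')^\Lambda\quad\text{for }0<s'\leq s.
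\end{equation}
Put $\lambda=2^{\Lambda+1}\Lambda^2$. From (H2), \eqref{dbl} and $\int_0^1a=1$ we obtain
\begin{equation}\label{ab}
\lambda^{-1}\leq a\leq\lambda\ \text{ on }[0,\tfrac12],\qquad A(v)\equiv\int_0^va\leq\lambda v\ \text{ on }[0,1].
\end{equation}
Through Lemma \ref{window}, the positive constants $c$, $C$ depend only on $N,\Lambda,\Omega,\mu$, unless more is indicated. We call such constants \emph{universal}. In particular they do not depend on $K$, $V$ or $t_0$.

Write $B_\rho=B_\rho(x_0)$ and $Q_\rho=B_\rho\times(t_0-\rho^2,t_0)$. Let $w=\min\{v,\mu\}$. Extend $w$ by $\mu$, and $f$ by $0$, to $\rn\times(-\infty,t_0]$. Then $w$ is uniformly continuous, and $v\leq w/\mu$ in $\Omega_{t_0}$. Define
\[\omega(\rho)=\max_{\overline{Q_\rho}}w,\qquad P(\rho)=\esssup_{t_0-\rho^2<t<t_0}\rho^{2-N}\int_{B_\rho}f\,dx.\]
The function $\omega$ is continuous and nondecreasing, tends to $0$ as $\rho\to0$, and equals $\mu$ for large $\rho$. By \eqref{k2},
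\begin{equation}\label{pb}
P(\rho)\leq CV^2\max\{g(s):0\leq s\leq\omega(2\rho)/\mu\}.
\end{equation}

The operator $\pt-\dv(a(w)\nabla\,\cdot\,)$ is uniformly parabolic on $\rn\times(-\infty,t_0)$. By Aronson's theorem \cite{A}, its fundamental solution $\Gamma(x,t;\xi,\tau)$ has integral one in $\xi$, satisfies the Chapman--Kolmogorov identity, and obeys
\begin{equation}\label{ar}
c(t-\tau)^{-N/2}e^{-\frac{C|x-\xi|^2}{t-\tau}}\leq\Gamma(x,t;\xi,\tau)\leq C(t-\tau)^{-N/2}e^{-\frac{c|x-\xi|^2}{t-\tau}}.
\end{equation}
For $0<k\leq\mu$ put $w_k=\min\{w,k\}$ and $f_k=f\mathbf 1_{\{w<k\}}$. We claim that, for $\tau<t\leq t_0$,
\begin{equation}\label{rep}
w_k(x,t)\geq\int_{\rn}\Gamma(x,t;\xi,\tau)w_k(\xi,\tau)d\xi-\int_\tau^t\!\int_{\rn}\Gamma(x,t;\xi,t')f_k(\xi,t')d\xi dt'.
\end{equation}
Indeed, let $h$ be smooth and convex, with $-1\leq h'\leq0$ and $h=0$ on $[k,\infty)$. Then $h(v)$ vanishes near $\partial_p\Omega_{t_0}$, and its extension by zero satisfies $\pt h(v)-\dv(a(w)\nabla h(v))\leq f_k$. Test this inequality with $\Gamma(x,t;\cdot,\cdot)$ over $(\tau,t-\epsilon)$, where $\Gamma$ is a bounded weak solution of the adjoint equation. Let $\epsilon\to0$, and then let $h(s)\to(k-s)^+$ uniformly. Since $w_k=k-(k-v)^+$, we arrive at \eqref{rep}.

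Write $\Gamma_0(x,t)=\Gamma(x_0,t_0;x,t)$, and define
\[G(R,k)=\frac1k\int_{\rn}(\Gamma_0w_k)(x,t_0-R^2)dx,\qquad\eta(R)=\int_{t_0-R^2}^{t_0}\int_{\rn}\Gamma_0f\,dxdt.\]
The number $G\in[0,1]$ measures how much of the material is cold at time $t_0-R^2$, and it is nonincreasing in $k$. The function $\eta$ is the parabolic Kato modulus of $f$ at $(x_0,t_0)$. As $w(x_0,t_0)=0$, \eqref{rep} gives
\begin{equation}\label{geta}
kG(R,k)\leq\eta(R).
\end{equation}
Finally, for $\beta\in(0,\frac12]$ we use \eqref{ar} to fix $L_\beta\geq1$, depending only on $\beta,N,\Lambda$, such that
\begin{equation}\label{tail}
\int_{\rn\setminus B_{L_\beta R}}\Gamma_0(x,t_0-R^2)dx\leq\frac\beta2\quad\text{for all }R>0.
\end{equation}

We start with a propagation of positivity of the kind used in proofs of the Harnack inequality.

\begin{lem}\label{spread}
For each $\beta\in(0,\frac12]$ there is $c_\beta\in(0,\frac12)$, depending only on $\beta,N,\Lambda$, with the following property. If $R>0$, $0<k\leq\mu$, $G(R,k)\geq\beta$, and
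\begin{equation}\label{sm}
\int_{t_0-R^2}^{t_0-R^2/4}\int_{\rn}\Gamma_0f_k\,dxdt\leq\frac{c_\beta k}4,
\end{equation}
then $G(R/2,c_\beta k)\geq\frac12$.
\end{lem}
\begin{proof}
Let $t_1=t_0-R^2$, $t_2=t_0-R^2/4$ and $B=B_{L_\beta R}$. By \eqref{tail}, $\int_B(\Gamma_0w_k)(x,t_1)dx\geq\beta k/2$, and so $\int_Bw_k(x,t_1)dx\geq c\beta kR^N$. The lower bound in \eqref{ar} now provides $c_\beta\in(0,\frac12)$ with
\[\int_{\rn}\Gamma(x,t_2;\xi,t_1)w_k(\xi,t_1)d\xi\geq c_\beta k\quad\text{for }x\in B.\]
Let $p(x)\geq0$ be the double integral in \eqref{rep} for $\tau=t_1$, $t=t_2$. Then $w_{c_\beta k}(x,t_2)\geq c_\beta k-p(x)$ on $B$. By the Chapman--Kolmogorov identity, $\int\Gamma_0(x,t_2)p(x)dx$ equals the left side of \eqref{sm}. Since $\int_B\Gamma_0(x,t_2)dx\geq\frac34$, we conclude that $G(R/2,c_\beta k)\geq\frac34-\frac14$.
\end{proof}

From now on $\gamma$ is the universal number defined by
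\begin{equation}\label{gam}
2^{-\gamma}=\tfrac12c_{1/2}.
\end{equation}
The next lemma says that if $\omega$ grows at most polynomially beyond the radius $r$, then cold material was already present at time $t_0-4r^2$.

\begin{lem}\label{cold}
There is a universal $\beta_0\in(0,\frac12]$ with the following property. If $m=\omega(r)>0$ and $\omega(\rho)\leq(\rho/r)^\gamma m$ for $\rho\geq r$, then $G(2r,m)\geq\beta_0$.
\end{lem}
\begin{proof}
The only property of $\Omega$ that we use is
\begin{equation}\label{dens}
|B_\rho(x)\setminus\Omega|\geq c\rho^N\quad\text{for }x\in\partial\Omega,\ \rho>0,
\end{equation}
which is invariant under dilations. So we may assume that $r=1$ and $x_0=0$. Let $L\geq4$ be a number to be chosen, and suppose that $G(2,m)<\beta_0$. On $Q_{2L}$ we have $w\leq(2L)^\gamma m$, hence $w\leq(2L)^\gamma w_m$. By \eqref{ar},
\begin{equation}\label{init}
\int_{B_{2L}}w(x,t_0-4)dx\leq C(L)\beta_0m.
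\end{equation}
If $t_0\leq4$, or if $B_L$ meets $\partial\Omega$, then by \eqref{dens} we have $w(\cdot,t_0-4)=\mu\geq m$ on a subset of $B_{2L}$ of measure at least $cL^N$. This contradicts \eqref{init} once $\beta_0$ is small in terms of $L$. Therefore \eqref{veq} holds in $B_L\times(t_0-4,t_0)$, and there $v\leq L^\gamma m/\mu$.

Let $\zeta(x)=e^{-\sqrt{1+|x|^2}}\chi(x/L)$, where $\chi\in C_c^\infty(B_1)$ is fixed, $0\leq\chi\leq1$, and $\chi=1$ on $B_{1/2}$. Then $|\Delta\zeta|\leq C\zeta+Ce^{-L/2}\mathbf 1_{B_L}$. Since $f\geq0$, \eqref{veq} and \eqref{ab} give
\[\frac d{dt}\int v\zeta\,dx\leq\int A(v)\Delta\zeta\,dx\leq C\int v\zeta\,dx+CL^{N+\gamma}e^{-L/2}m.\]
Gronwall's inequality and \eqref{init} lead to
\begin{equation}\label{l1}
\int_{Q_2}v\,dxdt\leq\nu m,\qquad\nu=C(L)\beta_0+CL^{N+\gamma}e^{-L/2}.
\end{equation}

We turn this into a pointwise bound by De Giorgi's iteration, truncating so that only the good range of $a$ enters. Set
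\[k_j=\tfrac m2(1-2^{-j-1}),\quad\rho_j=1+2^{-j},\quad S_j=Q_{\rho_j}\cap\{v>k_j\},\quad T_j(s)=\min\{(s-k_j)^+,\tfrac m2\}.\]
Let $\Phi_j(s)=\int_0^sT_j$ and $\Psi_j(s)=\int_0^saT_j$. Let $\zeta_j$ be a standard cutoff function which equals $1$ on $Q_{\rho_{j+1}}$ and vanishes near the parabolic boundary of $Q_{\rho_j}$. Testing \eqref{veq} with $T_j(v)\zeta_j^2$, we find
\[\sup_t\int\Phi_j(v)\zeta_j^2dx+\int_{Q_2}a(v)T_j'(v)|\nabla v|^2\zeta_j^2dxdt\leq2\int_{Q_2}\big(\Phi_j(v)|\pt\zeta_j^2|+\Psi_j(v)|\Delta\zeta_j^2|\big)dxdt.\]
On $Q_2$ we have $v\leq Cm$. By \eqref{ab}, both $\Phi_j(v)$ and $\Psi_j(v)$ are therefore at most $Cm^2\mathbf 1_{\{v>k_j\}}$. Also $\Phi_j\geq T_j^2/2$, and $T_j'(v)\neq0$ only if $v\leq m\leq\frac14$, in which case $a(v)\geq\lambda^{-1}$. Hence
\[\sup_t\int(T_j(v)\zeta_j)^2dx+\int_{Q_2}|\nabla(T_j(v)\zeta_j)|^2dxdt\leq C4^jm^2|S_j|.\]
On $S_{j+1}$ we have $T_j(v)\zeta_j\geq2^{-j-3}m$. The parabolic Sobolev inequality with exponent $2+4/N$ thus gives
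\[|S_{j+1}|\leq C\big(16^j|S_j|\big)^{1+2/N}.\]
By \eqref{l1}, $|S_0|\leq4\nu$. Choose first $L$ large and then $\beta_0$ small, so that $\nu$ is small enough to force $|S_j|\to0$. Then $v\leq m/2$ on $Q_1$, contrary to $\omega(1)=m$.
\end{proof}

In the next two lemmas we assume that, for some $\ell\in(0,\mu/2]$,
\begin{equation}\label{win}
\max_{[0,\ell]}g\leq\lambda\min_{[0,\ell]}g.
\end{equation}
Let $R_0>0$ be the smallest radius with $\omega(R_0)=\ell$. Fix $r\geq R_0$ satisfying \eqref{ext}, and put $m=\omega(r)\geq\ell$.

\begin{lem}\label{key}
If \eqref{p2} holds for some $\psi$ of the form in Lemma \ref{kl}, then $m\leq C\psi(m)$.
\end{lem}
\begin{proof}
As $\ell<\mu$, the cylinder $Q_{R_0}$ lies in $\Omega_{t_0}$, and $v\leq\ell$ in it. By \eqref{win} the equation for $\vp$ has ellipticity ratio at most $\lambda$ there. De Giorgi's theorem, together with the Caccioppoli and Poincar\'e inequalities, gives a universal $\alpha>0$ such that
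\[\int_{B_\rho}f\,dx\leq C\Big(\frac\rho{R_0}\Big)^{N-2+\alpha}\int_{B_{R_0/2}}f\,dx\]
for $\rho\leq R_0/2$ and a.e.\ $t\in(t_0-R_0^2,t_0)$. This yields \eqref{p1} with universal constants.

Let $\rho_j=2^jr$ for $j\in\mathbb Z$. By \eqref{ar}, $\Gamma_0\leq C\rho_j^{-N}e^{-2\rho_j/r}$ on the part of $Q_{\rho_j}\setminus Q_{\rho_{j-1}}$ where $t>t_0-4r^2$. Moreover $\int_{Q_{\rho_j}}f\,dxdt\leq\rho^NP(\rho)$ for every $\rho\in[\rho_j,2\rho_j]$. Summing over $j$ and applying Lemma \ref{kl}, we obtain
\[\eta(2r)\leq C\int_0^\infty P(\rho)e^{-\rho/r}\frac{d\rho}\rho\leq C\psi(m).\]
On the other hand, $\beta_0m\leq\eta(2r)$ by \eqref{geta} and Lemma \ref{cold}.
\end{proof}

Lemma \ref{key} will suffice for (A) and (C). In case (B) the conductivity is known to vary slowly only near the level $K$, and we need the following refinement.

\begin{lem}\label{window}
There is a universal $\delta\in(0,1)$ with the following property. Suppose that $E\geq1$, $\ell\leq b\leq\mu$, and
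\begin{equation}\label{gb}
V^2g(s)\leq\delta\max\{s,\ell\}\ \text{ on }[0,b],\qquad V^2g(s)\leq Eb\ \text{ on }[0,1].
\end{equation}
Then $\ell\geq c(E)\,b$.
\end{lem}
\begin{proof}
\emph{Step 1: $m$ is comparable to $b$.} Let $\rho\geq R_0/2$ and $k=\omega(2\rho)\geq\ell$. By \eqref{pb} and \eqref{gb}, $P(\rho)\leq C\delta k$ if $k\leq\mu b$, and $P(\rho)\leq CEb$ otherwise. So \eqref{p2} holds for each of the functions
\[\psi(k)=C(\delta k+Ek^2/b),\qquad\psi(k)=CE\sqrt{bk}.\]
If $\delta$ is small, two applications of Lemma \ref{key} give
\begin{equation}\label{mb}
\delta b/E\leq m\leq CE^2b.
\end{equation}

\emph{Step 2: little heat is produced near the level $K$.} We claim that for all $R>0$ and $k\in[\ell,b]$,
\begin{equation}\label{yb}
Y(k)\equiv R^{-N}\int_{t_0-R^2}^{t_0}\int_{\rn}f_k\,e^{-|x-x_0|/R}dxdt\leq C\Big(\delta+\frac{Ek}b\Big)k.
\end{equation}
By scaling we may take $R=1$. Put $\zeta=e^{-|x-x_0|}$. From \eqref{k2} and \eqref{gb} we have $\int_{B_\rho}f\,dx\leq CEb\rho^{N-2}$ for all $\rho$ and a.e.\ $t$, so that $Y(k)\leq CEb$.

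Now let $\ell\leq k\leq b/2$ and $h=(2k-v)^+$. This function vanishes near $\partial_p\Omega_{t_0}$; extend it by zero. Test \eqref{veq} with $-h\zeta$. Since $0\leq h\leq2k$, $|\nabla\zeta|\leq\zeta$, and $\lambda^{-1}\leq a(v)\leq\lambda$ where $h>0$, we get
\[\int_{t_0-1}^{t_0}\int|\nabla h|^2\zeta\,dxdt\leq Ck^2+CkY(2k).\]
Next use \eqref{k1} with $\chi=h\sqrt\zeta/k$. We have $\chi^2\geq\zeta$ where $v<k$, and $V^2g(v)\leq2\delta k$ where $h>0$. Consequently
\[Y(k)\leq8\delta k\int_{t_0-1}^{t_0}\int|\nabla\chi|^2dxdt\leq C\delta\,(k+Y(2k)).\]
For small $\delta$ this implies
\[\frac{Y(k)}k\leq C\delta+\frac12\cdot\frac{Y(2k)}{2k}.\]
Iterate until the level lies in $(b/2,b]$, and use $Y\leq CEb$ there. The result is \eqref{yb}.

By \eqref{ar}, $\Gamma_0\leq CR^{-N}e^{-|x-x_0|/R}$ in the domain of integration in \eqref{sm}. So if $\ell\leq k\leq\delta b/E$, the left side of \eqref{sm} is at most $C\delta k$. We now fix $\delta$ so small that \eqref{sm} holds for these $k$, for all $R$, and for both $\beta=\beta_0$ and $\beta=\frac12$.

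\emph{Step 3: propagation to smaller radii.} Set
\[k_0=\delta b/E,\qquad k_j=c_{\beta_0}c_{1/2}^{\,j-1}k_0\quad(j\geq1).\]
By \eqref{mb} and Lemma \ref{cold}, $G(2r,k_0)\geq G(2r,m)\geq\beta_0$. Let $j\geq1$ be such that $k_j>4\ell$. Then Lemma \ref{spread} can be applied $j$ times, and $G(2^{1-j}r,k_j)\geq\frac12$. In view of \eqref{tail},
\[\omega(2^{1-j}L_{1/2}\,r)\geq k_j/4>\ell.\]
This radius therefore exceeds $R_0$, and \eqref{ext} and \eqref{gam} give
\[k_j/4\leq(2L_{1/2})^\gamma\,2^{-j}c_{1/2}^{\,j}\,m.\]
Hence $2^j\leq Cm/k_0\leq CE^3$, by \eqref{mb}. For the first $j\geq1$ with $2^j>CE^3$ we must then have $k_j\leq4\ell$. This is the assertion.
\end{proof}

For case (C) we return to the original variables and prove a bound on the total heat content.

\begin{lem}\label{mass}
Let $N=2$ and $\sigma>0$, and assume \eqref{kd}. There is a constant $C_1$, depending only on $\Omega,M,V,\kappa,\sigma$, such that every solution satisfies $\io u(x,t)dx\leq C_1$ for all $t$.
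\end{lem}
\begin{proof}
In this proof the constants may depend on all the listed quantities. Let $\nu=1/(2\Lambda)$. Define $h_1=h_2=0$ on $[0,M]$ and, for $s>M$,
\[h_1(s)=\min\Big\{1,\frac1{4V^2}\int_M^s\frac\kappa\sigma\Big\},\qquad h_2(s)=1-(1+s-M)^{-\nu}.\]
By \eqref{kd}, $h_1=1$ on some interval $[s_1,\infty)$. Put
\[H(s)=\int_0^s(h_1+h_2),\qquad X(t)=\io H(u)dx,\qquad D_i=\io\kappa(u)h_i'(u)|\nabla u|^2dx.\]
Testing \eqref{e2} with $h_1(u)+h_2(u)\leq2$, we have
\[X'+D_1+D_2\leq2\io\sigma(u)|\nabla\vp|^2dx.\]
The function $(1-h_1(u))\vp_b$ has the same boundary values as $\vp$. By the Dirichlet principle,
\[\io\sigma(u)|\nabla\vp|^2dx\leq2\int_{\{u<s_1\}}\sigma(u)|\nabla\vp_b|^2dx+2V^2\io\sigma(u)h_1'(u)^2|\nabla u|^2dx\leq C+\frac{D_1}2.\]
Thus $X'+D_2\leq C$.

Let $z=(u-M)^+$. By (H2) and \eqref{dbl}, $\kappa(s)\geq c(1+s)^{2\nu-1}$, and so $\kappa(u)h_2'(u)\geq c(1+z)^{\nu-2}$ where $z>0$. The planar embedding $W^{1,2}_0\subset L^{2/\nu}$, applied to $(1+z)^{\nu/2}-1$, now gives
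\[D_2\geq c\Big(\io z\,dx\Big)^\nu-C\geq cX^\nu-C,\]
since $H(u)\leq2z$. So $X'+cX^\nu\leq C$ and $X(0)=0$, whence $X\leq C$. It remains to note that $H(s)\geq s-s_1$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{mth}]
In each case we choose $K$, suppose that it is not a barrier, and derive a contradiction.

\emph{Case} (A). Let $\mu=\frac14$ and $\ve=\ve_*/V^2$. By \eqref{slow}, and since $\Theta(s)\to\infty$, there is $K\geq2M$ such that $\ts(0)\leq\ve\Theta(K)$ and
\[|\ts(K)-\ts(s)|\leq\ve(\Theta(K)-\Theta(s))\quad\text{for }0\leq s\leq K.\]
In particular $\ts(K)\leq2\ve\Theta(K)$, and by \eqref{ab},
\[|\ts(K(1-s))-\ts(K)|\leq\ve\lambda\Theta(K)s\quad\text{for }0\leq s\leq1.\]
Take $\ell=\ts(K)/(16\ve\lambda\Theta(K))\leq\frac18$. For $s\leq\ell$ the last difference is at most $\ts(K)/16$, so \eqref{win} holds. Furthermore,
\[V^2g(s)\leq\Lambda\lambda\ve_*(16\ell+s)\quad\text{on }[0,1].\]
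By \eqref{pb}, condition \eqref{p2} holds with $\psi(k)=C\ve_*k$. Lemma \ref{key} gives $m\leq C\ve_*m$, which is false when $\ve_*=\ve_*(N,\Lambda,\Omega)$ is small.

To check the last assertion in (A), let $\ts$ be monotone with $\liminf\ts/\Theta=0$. For every $\epsilon>0$ the continuous function $\epsilon\Theta(s)-|\ts(s)-\ts(0)|$ is unbounded above. So there are arbitrarily large $K$ at which it attains its maximum over $[0,K]$. For these $K$ the supremum in \eqref{slow} is at most $\epsilon$.

\emph{Case} (B). If $\inf\ts>0$, then $\sigma$ is comparable to a constant, and (A) applies with a larger $\Lambda$. Otherwise, for $n\geq n_0$ with $n_0$ large, let $K_n$ be the first point at which $\ts=1/n$. These points increase with $n$ and exceed $M$. Hence \eqref{mu} holds for all of them with one $\mu$, and this determines $\delta$ in Lemma \ref{window}.

Let $\kappa_0=\inf\kappa$ and $\ve=\delta\kappa_0/(15\Lambda V^2)$. Choose $d\in(0,\mu K_{n_0}]$ so that $\ts'$ oscillates by at most $\ve$ on intervals of length $d$. We have $\ts'(K_n)\leq0$ and
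\[0\leq\ts(K_n+d)\leq\frac1n+d\,(\ts'(K_n)+\ve).\]
It follows that $|\ts'|\leq3\ve$ on $[K_n-d,K_n]$ for large $n$. Take
\[K=K_n,\qquad b=\frac dK,\qquad\ell=\frac{\ts(K)}{12\ve K}.\]
Then $\ell/b=1/(12\ve dn)$, so $\ell\leq b/2\leq\mu/2$ for large $n$. For $s\leq\ell$ we have $|\ts(K(1-s))-\ts(K)|\leq\ts(K)/4$, which gives \eqref{win}. Since $\Theta(K)\geq\kappa_0K$,
\[V^2g(s)\leq\frac{\Lambda V^2\ve}{\kappa_0}(12\ell+3s)\leq\delta\max\{s,\ell\}\quad\text{on }[0,b].\]
The second inequality in \eqref{gb} holds with $E=1+V^2\sup\sigma/(\kappa_0d)$, which does not depend on $n$. Lemma \ref{window} gives $\ell/b\geq c(E)$, and this is false for large $n$.

\emph{Case} (C). By (A) we may assume that $\ts$ is nondecreasing. For $n\geq0$ write
\[\sigma_n=\ts(2^n),\qquad\Theta_n=\Theta(2^n),\qquad d_n=\Theta_n/\sigma_n.\]
By \eqref{dbl}, $\int_{2^n}^{2^{n+1}}\kappa/\ts\leq2^\Lambda d_n$. Hence $\sum d_n=\infty$. We claim that for each $\ve>0$ there are infinitely many $n$ with
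\begin{equation}\label{good}
\max_{0\leq j\leq n}2^{-j}\sigma_j\leq\ve\Theta_n,\qquad\sigma_n\leq2^{\Lambda+1}\sigma_{n-1}.
\end{equation}
Let $\mathcal B$ be the set of $n$ for which the first inequality fails. Since $\sigma_n$ is nondecreasing and $\Theta_{n+1}\geq2^{1/\Lambda}\Theta_n$,
\[\sum_{n\in\mathcal B}d_n\leq\sum_{j\geq0}\frac1{\sigma_j}\sum_{\{n:\ \ve\Theta_n<2^{-j}\sigma_j\}}\Theta_n\leq\frac{C}\ve\sum_{j\geq0}2^{-j}<\infty.\]
If we had $d_n\leq d_{n-1}/2$ for all large $n\notin\mathcal B$, then $\sum d_n$ would converge. So $d_n>d_{n-1}/2$ for infinitely many $n\notin\mathcal B$, and by \eqref{dbl} these $n$ satisfy \eqref{good}.

Take $K=2^n\geq2M$ with such an $n$, and let $\mu=\frac14$, $\ell=\frac18$. The second inequality in \eqref{good} gives \eqref{win}. The first gives $\ts(s)\leq\ve\Theta(K)(1+2s)$ on $[0,K]$. By the Dirichlet principle and Lemma \ref{mass}, for a.e.\ $t<t_0$,
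\[\io f\,dx\leq\frac1{\Theta(K)}\io\sigma(u)|\nabla\vp_b|^2dx\leq C_2\ve,\]
where $C_2$ is independent of $\ve$ and $K$. As $N=2$, this means that $P(\rho)\leq C_2\ve$ for every $\rho$. Since $\omega(2\rho)\geq\frac18$ for $\rho\geq R_0/2$, condition \eqref{p2} holds with $\psi(k)=8C_2\ve k$. For small $\ve$ this contradicts Lemma \ref{key}.

Finally, let $K$ be a barrier. Apply Proposition \ref{prop} to the conductivities $\kappa(\min\{s,K\})$ and $\sigma(\min\{s,K\})$. If the resulting temperature reached $K$ at a first time $t_0$, we would have a solution of the original problem on $[0,t_0]$ that attains the value $K$. This is impossible. So $u<K$ for all time, and $(u,\vp)$ is the required global solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Since $F<\infty$ and $\Theta$ is unbounded, $\ts$ is nondecreasing. Let $\xi$ be the radial harmonic function equal to $0$ for $|x|=1$ and to $1$ for $|x|=2$; we may take $\vp_b=U\xi$. Suppose that there is a barrier. The last paragraph of the preceding proof then gives a radial global solution with bounded temperature.

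Use $\xi\in(0,1)$ as the space variable, and put
\[q(\xi)=|\nabla\xi|^{-2},\qquad z=\Theta(u),\qquad\varrho(s)=1/\ts(\Theta^{-1}(s)).\]
The function $\varrho$ is nonincreasing, and $\int_0^\infty\varrho=F$. Equation \eqref{e1} gives $\sigma(u)\vp_\xi=U\big/\int_0^1\sigma(u)^{-1}d\xi$. Thus \eqref{e2} and (H3) imply
\begin{equation}\label{rad}
q\,\pt u-z_{\xi\xi}\geq J(t)^2\varrho(z),\qquad J(t)=U\Lambda^{-3/2}\Big(\int_0^1\varrho(z)d\xi\Big)^{-1},
\end{equation}
where we have assumed $U>0$, as we may. Since $u$ is bounded, $J_*=\liminf_{t\to\infty}J(t)$ is positive and finite.

Fix $j\in(0,J_*)$. By Schauder's theorem there is $W\geq0$ with $-W''=j^2\varrho(W)$ on $(0,1)$ and $W(0)=W(1)=0$. The quantity $\frac12(W')^2+j^2\int_0^W\varrho$ is constant, and $W'$ vanishes somewhere. Hence $|W'|\leq j\sqrt{2F}$, and
\[\int_0^1\varrho(W)d\xi=\frac{W'(0)-W'(1)}{j^2}\leq\frac{\sqrt{8F}}j.\]
For large $t$ we have $J^2\varrho(z)\geq j^2\varrho(W)$ where $z<W$. Subtract \eqref{rad} from the equation for $W$, and test with $(W-z)^+$. This gives
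\[\frac d{dt}\int_0^1qZ\,d\xi+\int_0^1|\partial_\xi(W-z)^+|^2d\xi\leq0,\qquad Z=\int_u^\infty(W-\Theta(s))^+ds.\]
Since $u$ and $W$ are bounded, $Z$ is comparable to $((W-z)^+)^2$. By the Poincar\'e inequality, $(W-z)^+\to0$ in $L^2(0,1)$ as $t\to\infty$. Therefore
\[\limsup_{t\to\infty}\int_0^1\varrho(z)d\xi\leq\frac{\sqrt{8F}}j,\qquad\text{that is,}\qquad J_*\geq\frac{Uj}{\sqrt{8\Lambda^3F}}.\]
Letting $j\to J_*$, we obtain $U^2\leq8\Lambda^3F$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} S. N. Antontsev and M. Chipot, \emph{The thermistor problem: existence, smoothness, uniqueness, blowup}, SIAM J. Math. Anal. \textbf{25} (1994), 1128--1156.
\bibitem{A} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.
\bibitem{C} G. Cimatti, \emph{A bound for the temperature in the thermistor problem}, IMA J. Appl. Math. \textbf{40} (1988), 15--22.
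\bibitem{D} H. Diesselhorst, \emph{\"Uber das Problem eines elektrisch erw\"armten Leiters}, Ann. Phys. (4) \textbf{1} (1900), 312--325.
\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{HK} V. Hrynkiv and S. Koshkin, \emph{Optimal control of a thermistor problem with vanishing conductivity}, arXiv:1902.01505.
\bibitem{L} A. A. Lacey, \emph{Thermal runaway in a non-local problem modelling Ohmic heating, Parts I and II}, European J. Appl. Math. \textbf{6} (1995), 127--144 and 201--224.
\bibitem{LY} B. Li and C. Yang, \emph{Uniform BMO estimate of parabolic equations and global well-posedness of the thermistor problem}, Forum Math. Sigma \textbf{3} (2015), e26.
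\bibitem{S} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.
\bibitem{X1} X. Xu, \emph{The thermistor problem with conductivity vanishing for large temperature}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 1--21.
\bibitem{X2} X. Xu, \emph{On the existence of bounded temperature in the thermistor problem with degeneracy}, Nonlinear Anal. \textbf{42} (2000), 199--213.
\bibitem{X3} X. Xu, \emph{Regularity results for a nonlinear elliptic-parabolic system with oscillating coefficients}, Anal. Theory Appl. \textbf{37} (2021), 541--556.
\bibitem{X4} X. Xu, \emph{H\"older continuity of weak solutions to an elliptic-parabolic system modeling biological transportation network}, arXiv preprint, December 2022.
\bibitem{YL} G. Yuan and Z. Liu, \emph{Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value}, SIAM J. Math. Anal. \textbf{25} (1994), 1157--1166.
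\end{thebibliography}
\end{document}
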